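\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\bbE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Bounds on characters of symmetric groups via random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of Teyssier's uniform bound on the irreducible characters of $\kS_n$. We write a character value as the expected trace of a product of randomly weighted Jucys--Murphy elements, and bound each factor in operator norm. This gives the stronger inequality $|\chi^\lambda(\sigma)|\leq (8e\,s(\lambda)/n)^{|\sigma|}$ for every diagram and every permutation, where $s(\lambda)$ is the maximal hook length. It also recovers the bound conjectured by Moore and Russell and the bound on skew dimensions, both first proved by Teyssier.
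\end{abstract}

\section{Introduction}

We identify a partition $\lambda\vdash n$ with its Young diagram and with the corresponding irreducible representation of $\kS_n$. This representation has dimension $d_\lambda$, character $\ch^\lambda$, and renormalized character $\chi^\lambda=\ch^\lambda/d_\lambda$. The diagram has $\lambda_1$ columns and $\lambda_1'$ rows, so its longest hook has $s(\lambda)=\lambda_1+\lambda_1'-1$ boxes. It is called $C$-balanced when $s(\lambda)\leq C\sqrt n$. For $\sigma\in\kS_n$, we write $\supp(\sigma)$ for the number of points moved by $\sigma$, and $|\sigma|$ for the length of a shortest factorization of $\sigma$ into transpositions.

\medskip

For balanced diagrams and a fixed permutation, Biane \cite{Biane} showed that
\begin{equation}\tag{MR}\label{eq:MR}
|\chi^\lambda(\sigma)|\leq\left(\frac{O(1)}{\sqrt n}\right)^{|\sigma|}.
\end{equation}
Moore and Russell conjectured that this estimate is uniform in $\sigma$ (see \cite[Conjecture 3]{RS}), and Rattan and Śniady \cite{RS} established it in the range $|\sigma|=O(\sqrt n)$. For arbitrary diagrams, Féray and Śniady \cite{FS} obtained
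\begin{equation}\tag{FŚ}\label{eq:FS}
|\chi^\lambda(\sigma)|\leq\left(O(1)\,\frac{\max(s(\lambda),|\sigma|)}{n}\right)^{|\sigma|},
\end{equation}
which deteriorates once $|\sigma|$ exceeds $s(\lambda)$.

Teyssier \cite[Theorem 1.1]{Tey25} then proved a bound for all shapes which remains effective for large supports; it is restated as Theorem \ref{thm:Teyssier} below. His proof estimates skew dimensions using the Naruse hook length formula and thick hook decompositions, and combines the result with the Murnaghan--Nakayama rule. In a second paper \cite[Theorem 1.1]{Tey26}, using river ribbon tableaux and a correlation inequality of Chan and Pak, he showed that
\begin{equation}\tag{T}\label{eq:river}
|\chi^\lambda(\sigma)|\leq\left(5\,\frac{\delta(\lambda)s(\lambda)^2}{n^2}\right)^{|\sigma|},
\end{equation}
where $\delta(\lambda)$ is the number of diagonal boxes of $\lambda$. This settled the conjecture of Moore and Russell.

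The purpose of this note is to give a simpler proof of the main theorem of \cite{Tey25}. It turns out to be easiest to prove a stronger statement.

\begin{theorem}\label{thm:main}
For every $n\geq1$, every $\lambda\vdash n$ and every $\sigma\in\kS_n$,
\begin{equation}
|\chi^\lambda(\sigma)|\leq\left(8e\,\frac{s(\lambda)}{n}\right)^{|\sigma|}.
\end{equation}
\end{theorem}

Teyssier's theorem follows at once, with an explicit constant and for all $n$.

\begin{theorem}[{\cite[Theorem 1.1]{Tey25}}, with $O(1)=8e$]\label{thm:Teyssier}
For every $n\geq2$, every $\lambda\vdash n$ and every $\sigma\in\kS_n\backslash\{\Id\}$,
\begin{equation}
|\chi^\lambda(\sigma)|\leq\left(\frac{8e}{\sqrt{|\sigma|}}\right)^{|\sigma|}\max\left(1,\frac{s(\lambda)\sqrt{|\sigma|}}{n}\right)^{\supp(\sigma)}.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} also shows that $|\sigma|$ can be deleted from the maximum in \eqref{eq:FS}, and for $C$-balanced diagrams it gives \eqref{eq:MR} for all $\sigma$, with constant $8eC$. Since $n\leq\delta(\lambda)s(\lambda)$, it implies \eqref{eq:river} with $5$ replaced by the larger constant $8e$. It improves on \eqref{eq:river} when $\delta(\lambda)s(\lambda)/n$ is large. For instance, if $\delta(\lambda)$ has order $n^{1/2}$ and $s(\lambda)$ has order $n^{3/4}$, the base of the power has order $n^{-1/4}$ instead of $1$.

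\medskip

We prove Theorems \ref{thm:main} and \ref{thm:Teyssier} in Section \ref{s:proof}, from two short lemmas. Lemma \ref{lem:norm} bounds the norm of a weighted sum of star transpositions, that is, of transpositions sharing one point. Lemma \ref{lem:phases} provides random weights which cancel, on average, all terms with a repeated index in a product of such sums. The only external result used is the classical description of the eigenvalues of the Jucys--Murphy elements.

Both ingredients have precedents. Jucys--Murphy elements are central to Biane's asymptotic analysis of characters \cite{Biane}. For the infinite symmetric group, where repeated indices play no role, Okounkov \cite{Okounkov}, following Olshanski, expressed characters through products of limits of star transpositions; our identity \eqref{eq:key} can be seen as a finite counterpart. Extracting the multilinear part of a polynomial with bounded random variables whose higher moments vanish is a device used by Ortega-Cerdà, Ounaïes and Seip \cite[Lemma 1]{OOS}. Our variables differ from theirs: their joint density is a classical Riesz product.

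\medskip

The estimate on skew dimensions, which is the main step in \cite{Tey25}, becomes a consequence here. Write $d_{\lambda\backslash\mu}$ for the number of standard tableaux of the skew shape $\lambda\backslash\mu$.

\begin{theorem}[{\cite[Theorem 1.3]{Tey25}}, with $C=36$]\label{thm:skew}
For all $1\leq k\leq n$ and all diagrams $\mu\subset\lambda$ with $\mu\vdash k$ and $\lambda\vdash n$,
\begin{equation}
\frac{d_{\lambda\backslash\mu}}{d_\lambda}\leq\left(36\max\left(\frac1{\sqrt k},\frac{s(\lambda)}n\right)\right)^k.
\end{equation}
\end{theorem}

We deduce Theorem \ref{thm:skew} from Theorem \ref{thm:main} in Section \ref{s:skew}.

\section*{Notation}

From now on $\lambda\vdash n$ is fixed, $s=s(\lambda)$, and $\rho$ is a realization of $\lambda$ by unitary matrices. The image of the transposition $(a\;b)$ is written $\rho(a\;b)$. Being a unitary involution, it is Hermitian. We use $\|\cdot\|$ for the operator norm, so that $|\Tr M|\leq d_\lambda\|M\|$ for any $d_\lambda\times d_\lambda$ matrix $M$. For integers $1\leq r\leq m$ we set $m^{\downarrow r}=m(m-1)\cdots(m-r+1)$. Since $1-j/m\geq 1-j/r$ for $0\leq j<r$, we have
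\begin{equation}\label{eq:falling}
m^{\downarrow r}\geq m^r\,\frac{r!}{r^r}\geq\left(\frac me\right)^r.
\end{equation}

\section{Bounds on sums of star transpositions}

\subsection{Jucys--Murphy elements}

For $1\leq m\leq n$, the $m$-th Jucys--Murphy element acts in $\lambda$ by the matrix $J_m=\sum_{b<m}\rho(m\;b)$. The content of the box in row $i$ and column $j$ of a diagram is $j-i$.

\begin{theorem}[Jucys \cite{Jucys}, Murphy \cite{Murphy}]\label{thm:JM}
Every eigenvalue of $J_m$ is the content of a box of $\lambda$. In particular, it lies in the interval $[1-\lambda_1',\,\lambda_1-1]$.
\end{theorem}

\subsection{A bound for arbitrary weights}

\begin{lemma}\label{lem:norm}
Let $1\leq a\leq n$ and $B\subset\{1,\ldots,n\}\backslash\{a\}$. For any complex numbers $(z_b)_{b\in B}$ of modulus at most $1$,
\begin{equation}
\Big\|\sum_{b\in B}z_b\,\rho(a\;b)\Big\|\leq 2s.
\end{equation}
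\end{lemma}

\begin{proof}
For $E\subset B$, let $Y_E=\sum_{b\in E}\rho(a\;b)$. Relabelling the points shows that this Hermitian matrix is conjugate to $J_{|E|+1}$. By Theorem \ref{thm:JM}, for any unit vector $v$ both $\langle Y_Ev,v\rangle$ and $\langle Y_{B\backslash E}v,v\rangle$ lie in $[1-\lambda_1',\lambda_1-1]$, an interval of length $s-1$. Hence $\|Y_E-Y_{B\backslash E}\|\leq s$.

In other words, $\|\sum_{b\in B} x_b\,\rho(a\;b)\|\leq s$ for all $x\in\{-1,1\}^B$. By convexity of the norm, the same holds for all $x\in[-1,1]^B$. It remains to apply this to the real and imaginary parts of $(z_b)_{b\in B}$.
\end{proof}

\section{Bounds on characters}

\subsection{Cancelling repeated indices with random phases}

To motivate the next lemma, suppose that $\sigma$ consists of a $3$-cycle, a $2$-cycle and fixed points, and expand the product
\begin{equation}
\Big(\sum_{b_1>2}(1\;b_1)\Big)\Big(\sum_{b_2>2}(1\;b_2)\Big)\Big(\sum_{b_3>2}(2\;b_3)\Big).
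\end{equation}
When $b_1,b_2,b_3$ are distinct, the corresponding term is $(1\;b_2\;b_1)(2\;b_3)$, a conjugate of $\sigma$. The terms with a repeated index are unwanted, and for permutations with a large support they form the vast majority. The following weights remove all of them at once.

\begin{lemma}\label{lem:phases}
Let $B$ be a finite set. For $b\in B$ let $z_b=e^{\mathrm i\theta_b}$, where the angles $\theta_b$ are independent with density $(1+\cos\theta)/(2\pi)$ on $[0,2\pi]$. Then for all $r\geq 1$ and $b_1,\ldots,b_r\in B$,
\begin{equation}
\bbE[z_{b_1}\cdots z_{b_r}]=
\begin{cases}
2^{-r}&\text{if $b_1,\ldots,b_r$ are pairwise distinct,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Writing $1+\cos\theta=1+\frac12e^{\mathrm i\theta}+\frac12e^{-\mathrm i\theta}$, we see that $\bbE[z_b]=1/2$ and that $\bbE[z_b^m]=0$ for every $m\geq2$. The claim follows by independence.
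\end{proof}

\subsection{Proof of the character bounds}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\sigma\neq\Id$. Let $\ell_1,\ldots,\ell_c\geq2$ be the lengths of the non-trivial cycles of $\sigma$, and set
\begin{equation}
r=|\sigma|=\sum_{a=1}^c(\ell_a-1),\qquad B=\{c+1,\ldots,n\}.
\end{equation}
Note that $c\leq n/2$, and that $r=\supp(\sigma)-c\leq n-c=|B|$. Let $a_1,\ldots,a_r$ be the list made of $\ell_1-1$ copies of $1$, followed by $\ell_2-1$ copies of $2$, and so on up to $c$.

For distinct points $a,u_1,\ldots,u_m$, the product $(a\;u_1)\cdots(a\;u_m)$ is the cycle $(a\;u_m\;\cdots\;u_1)$ of length $m+1$. Therefore, for each of the $(n-c)^{\downarrow r}$ sequences of pairwise distinct points $b_1,\ldots,b_r\in B$, the permutation $(a_1\;b_1)\cdots(a_r\;b_r)$ is a product of disjoint cycles of lengths $\ell_1,\ldots,\ell_c$, and is thus conjugate to $\sigma$.

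Take $(z_b)_{b\in B}$ as in Lemma \ref{lem:phases}, and set $X_a=\sum_{b\in B}z_b\,\rho(a\;b)$ for $1\leq a\leq c$, with the same weights for every $a$. Expanding the product and applying Lemma \ref{lem:phases}, we get
\begin{equation}\label{eq:key}
\begin{split}
\bbE\big[\Tr(X_{a_1}\cdots X_{a_r})\big]
&=\sum_{b_1,\ldots,b_r\in B}\bbE[z_{b_1}\cdots z_{b_r}]\,\ch^\lambda\big((a_1\;b_1)\cdots(a_r\;b_r)\big)\\
&=2^{-r}\,(n-c)^{\downarrow r}\,\ch^\lambda(\sigma).
\end{split}
\end{equation}
By Lemma \ref{lem:norm}, $\|X_a\|\leq2s$ for every value of the weights, so the left-hand side has modulus at most $d_\lambda(2s)^r$. Using \eqref{eq:falling} and then $c\leq n/2$, we obtain
\[
|\chi^\lambda(\sigma)|\leq\frac{(4s)^r}{(n-c)^{\downarrow r}}\leq\left(\frac{4es}{n-c}\right)^r\leq\left(\frac{8es}{n}\right)^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Teyssier}]
Let $r=|\sigma|$, so that $1\leq r\leq\supp(\sigma)$. By Theorem \ref{thm:main},
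\[
|\chi^\lambda(\sigma)|\leq\left(\frac{8e}{\sqrt r}\right)^r\left(\frac{s\sqrt r}{n}\right)^r\leq\left(\frac{8e}{\sqrt r}\right)^r\max\left(1,\frac{s\sqrt r}{n}\right)^{\supp(\sigma)}.\qedhere
\]
\end{proof}

\section{Bounds on skew dimensions via characters}\label{s:skew}

This section is not needed for the character bounds. It follows the approach of Dousse and Féray \cite{DF}, who estimated skew dimensions by summing character bounds over a subgroup $\kS_k\subset\kS_n$.

\begin{proof}[Proof of Theorem \ref{thm:skew}]
By the branching rule, the restriction of $\lambda$ to $\kS_k$ contains $\mu$ with multiplicity $d_{\lambda\backslash\mu}$. By orthonormality of characters, the sum of the squares of all the multiplicities in this restriction is $\frac1{k!}\sum_{\pi\in\kS_k}|\ch^\lambda(\pi)|^2$. Set $t=8es/n$. Theorem \ref{thm:main}, the classical identity $\sum_{\pi\in\kS_k}x^{|\pi|}=\prod_{j=0}^{k-1}(1+jx)$, and the inequality $k!\geq(k/e)^k$ then give
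\begin{equation}
\left(\frac{d_{\lambda\backslash\mu}}{d_\lambda}\right)^2\leq\frac1{k!}\sum_{\pi\in\kS_k}|\chi^\lambda(\pi)|^2\leq\frac1{k!}\prod_{j=0}^{k-1}(1+jt^2)\leq e^k\left(\frac1k+t^2\right)^k.
\end{equation}
To finish, observe that $1/k+t^2\leq(1+64e^2)\max(1/\sqrt k,\,s/n)^2$ and that $e(1+64e^2)<36^2$.
\end{proof}

\end{document}
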